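\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\title{Completeness of the constraints imposed by local rules on diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear constraints that Kalugin and Katz derived from local rules for the amplitudes of Bragg peaks are shown to hold for the entire diffraction measure, outside finitely many families of parallel hyperplanes. For Meyer sets we prove the converse: every smooth linear constraint comes from the local rules. Hence the diffraction of a Meyer set either has full support or is confined to such hyperplanes. The converse is false for general patterns of finite local complexity, and for constraints of any fixed finite order of smoothness.
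\end{abstract}

\section{Introduction}

The diffraction of an aperiodic solid reflects its long-range order, but some of its features are already fixed by the allowed local arrangements of atoms. Kalugin and Katz \cite{KK} made this precise for Delone multisets $(\Lambda_1,\dots,\Lambda_m)$ of finite local complexity (FLC) in a $d$-dimensional Euclidean space $E$. Informally, the partial amplitude $a_{k,p}$ of a Bragg peak $k\in E^*$ is the sum of $\exp(-2\pi\ii k\cdot y)$ over $y\in\Lambda_p$, taken per unit volume. The main theorem of \cite{KK} states that these amplitudes come from a top-dimensional cycle of a chain complex, built from the prototiles and twisted by $k$. Its corollary is that, outside a nowhere dense set of wave vectors, they obey equations
\begin{equation}\label{eq:informal}
\sum_{p=1}^m h_p(k)\,a_{k,p}=0
\end{equation}
whose coefficients are trigonometric sums computable from the local rules.

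In this paper we find where these equations hold and whether there are any others. We first extend them to the continuous part of the diffraction, and replace the nowhere dense set by finitely many families of parallel hyperplanes (Theorems \ref{th:cycle} and \ref{th:planes}). Our main result is the converse (Theorem \ref{th:complete}). For a Meyer set, \emph{every} equation (\ref{eq:informal}) with smooth coefficients, valid on however small an open set of wave vectors, comes from the local rules of one fixed range. One would like to have this for all FLC patterns, but we show that it fails already for a substitution tiling of the line with pure point diffraction (Theorem \ref{th:counter}).

The nature of the converse is best seen in direct space. There, (\ref{eq:informal}) becomes $\sum_p\psi_p*\delta_{\Lambda_p}=0$ with rapidly decreasing $\psi_p$. This is a relation of infinite range with complex coefficients, while local rules give relations of finite range with integer coefficients. The two are linked by arithmetic. Suitably placed patches of a Meyer set are integer vectors on a common uniformly discrete set, and an integer matrix cannot have many very small non-zero singular values.

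The simplest equation (\ref{eq:informal}) has constant coefficients and describes a gap in the diffraction. By theorems of Szeg\H{o} and Helson, a gap forces a finitely valued sequence to be periodic. Borichev, Sodin and Weiss \cite{BSW} proved this for stationary processes on $\Z$ and asked what happens on $\Z^d$. Lachi\`eze-Rey \cite{LR} obtained periodicity when the spectrum lies in a simply connected subset of the torus, and the case of an arbitrary gap is recorded as open in \cite{Bj}. For Meyer sets, Strungaru \cite{St} showed that the pure point and the continuous parts of the diffraction are each trivial or relatively dense. Corollaries \ref{cor:dichotomy} and \ref{cor:fields} describe exactly when a gap occurs, both for Meyer sets and for finitely valued fields on $\Z^d$.

Section \ref{sec:model} recalls the model, and Section \ref{sec:partial} defines partial amplitudes for the whole diffraction measure. The constraints are derived in Section \ref{sec:constraints} and proved complete in Section \ref{sec:complete}. The examples of Section \ref{sec:examples} mark the limits of these results and address a question raised at the end of \cite{KK}.

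\section{The model}\label{sec:model}

We use the framework of \cite{KK}, restated in geometric terms. A flat-branched semi-simplicial complex (FBS-complex) $B$ consists of finite sets $B_0,\dots,B_d$ of prototiles and of face maps $\delta_i:B_n\to B_{n-1}$ obeying the simplicial identities. Each $s\in B_n$ carries an open $n$-simplex $\sigma_s\subset E$ with ordered vertices, the zeroth one at the origin. The $i$-th face of $\sigma_s$ is a translate of $\sigma_{\delta_is}$. A \emph{tile} of type $s$ is a translate of $\sigma_s$ labeled by $s$, and its $i$-th face has type $\delta_is$. A \emph{$B$-tiling} $f$ (an isometric winding in \cite{KK}) is a locally finite partition of $E$ into tiles which contains the faces of each of its tiles.

Finitely many points of the simplices $\sigma_s$ are marked as atoms, each belonging to one of $m$ species. A tiling $f$ thus defines point sets $\Lambda_p(f)$. Given weights $w\in\C^m$, we put
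$$
c_f:=(\delta_{\Lambda_1(f)},\dots,\delta_{\Lambda_m(f)}),\qquad
\varrho_f:=\sum_{p=1}^m w_p\,\delta_{\Lambda_p(f)}.
$$

Let $L\subset E$ be a finitely generated group containing the vertices and the atoms of all $\sigma_s$. Enlarging $L$ only extends the scalars in what follows. The ring $R:=\Z[L]$ is a Noetherian domain, and we denote its quotient field by $\K$. An element $P=\sum P_l\xi^l$ of $R$ is identified with the measure $\sum P_l\delta_l$, whose Fourier transform is $\wh P(k)=\sum P_l\exp(-2\pi\ii k\cdot l)$. If $P\ne0$, the zero set of $\wh P$ is closed and Lebesgue null. In direct space all products are convolutions, and $Q\cdot c$ stands for $\sum_pQ_p*c_p$. On $\C^m$ the dot is the bilinear pairing. A tiling is \emph{anchored} if its vertices lie in $L$. Every tiling has an anchored translate, for which $c_f$ is a function $L\to\{0,1\}^m$.

Finite integer combinations of $n$-dimensional tiles with vertices in $L$ form the module $R^{B_n}$. Orient the $d$-tiles by a fixed orientation of $E$, and let
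$$
\partial:R^{B_d}\to R^{B_{d-1}}
$$
be the boundary operator. A tiling $f$ gives an infinite chain $C_f$, whose $s$-th component is the Dirac comb of the zeroth vertices of the $d$-tiles of type $s$. Each $(d-1)$-tile has one neighbor on either side, so that
\begin{equation}\label{eq:kirchhoff}
\partial C_f=0.
\end{equation}

Fix a vector $\mathbf t$ parallel to no $(d-1)$-prototile, and say that a $d$-tile \emph{owns} a point $y$ if it contains $y+\varepsilon\mathbf t$ for all small $\varepsilon>0$. In a tiling each point has exactly one owner. Sending a $d$-tile to the atoms that it owns defines an $R$-linear map $D:R^{B_d}\to R^m$ with $c_f=DC_f$. We shall work with the module of \emph{decorated cycles} and its annihilator:
$$
\cZ(B):=D(\ker\partial),\qquad
\cN(B):=\{Q\in R^m: Q\cdot z=0\text{ for all }z\in\cZ(B)\}.
$$
In the notation of \cite{KK}, $\ker\wh\partial(k)$ is the space of $d$-cycles of $\mathcal F_{(k)}$. The vectors $\wh z(k)$, $z\in\cZ(B)$, have the same span as the vectors $\mathfrak a_j(k)$ of \cite[Corollary 2]{KK} for $V=E^*$.

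\section{Partial amplitudes of the whole diffraction measure}\label{sec:partial}

Let $\mu$ be a translation invariant probability measure on the compact space of $B$-tilings, and let $\X$ be its support. Ergodicity is not assumed. As in \cite{KK}, the matrix-valued diffraction measure $\zeta$ is the positive semi-definite tempered measure on $E^*$ determined by
\begin{equation}\label{eq:zeta}
\int|(\psi\cdot c_f)(0)|^2\dd\mu(f)=\sum_{p,q=1}^m\int_{E^*}\overline{\wh\psi_p}\,\wh\psi_q\dd\zeta_{pq},\qquad\psi\in\cS(E)^m,
\end{equation}
where $\cS(E)$ is the Schwartz space. The diffraction measure of $\varrho_f$ is $\eta=\sum\overline{w_p}w_q\zeta_{pq}$. Let $M(k)$ be the density of $\zeta$ with respect to its trace $\tr\zeta$. Unless stated otherwise, ``almost every $k$'' refers to $\tr\zeta$, and therefore includes every Bragg peak.

\begin{definition}
The \emph{amplitude space} $\cA(k)\subset\C^m$ is the span of the rows of $M(k)$. A function $h:U\to\C^m$ on an open set $U\subset E^*$ is a \emph{constraint} if $h(k)\cdot\cA(k)=0$ for almost every $k\in U$.
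\end{definition}

For ergodic $\mu$ one has $\zeta_{pq}(\{k\})=\overline{a_{k,p}}a_{k,q}$ by \cite[Proposition 2]{KK}. At a Bragg peak, $\cA(k)$ is then the line spanned by the partial amplitudes, and a constraint is an equation (\ref{eq:informal}).

\begin{proposition}\label{prop:direct}
Let $\psi$ belong to $\cS(E)^m$ or to $\C[L]^m$. Then $\wh\psi$ is a constraint on $E^*$ if and only if $\psi\cdot c_f=0$ for all $f\in\X$.
\end{proposition}

\begin{proof}
Let $\psi\in\cS(E)^m$. Since $M$ is positive semi-definite, the right-hand side of (\ref{eq:zeta}) vanishes exactly when $M\wh\psi=0$ almost everywhere. The integrand on the left is continuous in $f$, so that side vanishes exactly when $(\psi\cdot c_f)(0)=0$ on the translation invariant set $\X$. The second case reduces to the first by convolution with a Gaussian.
\end{proof}

\section{Constraints imposed by the local rules}\label{sec:constraints}

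The conservation law behind \cite[Theorem 1]{KK} holds for each tiling separately, and so makes no distinction between spectral types.

\begin{theorem}\label{th:cycle}
For almost every $k$ one has $\cA(k)\subset\wh D(k)\ker\wh\partial(k)$.
\end{theorem}

\begin{proof}
Let $\zeta'$ be the matrix-valued diffraction measure of the combs $C_f$, and let $M'$ be its density with respect to $\tr\zeta'$. By (\ref{eq:kirchhoff}) and Proposition \ref{prop:direct}, applied to these combs and to each row of $\partial$, the rows of $M'(k)$ lie in $\ker\wh\partial(k)$ almost everywhere. Since $c_f=DC_f$, the density of $\zeta$ with respect to $\tr\zeta'$ is $\overline{\wh D}M'\wh D^{\,T}$. Each row of this matrix is the image under $\wh D$ of a combination of rows of $M'$.
\end{proof}

The kernel of $\wh\partial(k)$ may jump on an analytic subset of $E^*$, which is the origin of the exceptional set in \cite{KK}. The next result shows that the equations satisfied by the decorated cycles survive such jumps, except on hyperplanes.

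\begin{theorem}\label{th:planes}
There are non-zero vectors $l_1,\dots,l_n\in L$, depending only on the decorated complex $B$, such that $\Pi:=\prod_i(1-\xi^{l_i})$ satisfies
$$
\Pi\,Q\cdot c_f=0\qquad\text{for all }Q\in\cN(B)\text{ and all $B$-tilings }f.
$$
Consequently, for any $\mu$, each $\wh Q$ with $Q\in\cN(B)$ is a constraint on the complement of
$$
\cH:=\bigcup_{i=1}^n\{k\in E^*:k\cdot l_i\in\Z\}.
$$
\end{theorem}

\begin{proof}
We use a theorem of Kari and Szabados \cite{KS}, in the uniform form given in \cite[Section 3]{HK}. For any non-zero $P\in R$ and any finite $A\subset\Z$, there is a product of factors $1-\xi^l$ with $l\neq0$ that annihilates every function $L\to A$ annihilated by $P$.

Let $Q\in\cN(B)$. The row vector $QD$ vanishes on $\ker\partial$, so over $\K$ it is a combination of the rows of $\partial$. Clearing denominators gives $PQD=\beta\partial$, with $0\ne P\in R$ and a row vector $\beta$ over $R$. By (\ref{eq:kirchhoff}),
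\begin{equation}\label{eq:torsion}
P\,Q\cdot c_f=0\qquad\text{for all $B$-tilings }f.
\end{equation}
For anchored $f$, the function $Q\cdot c_f$ on $L$ takes integer values bounded independently of $f$. The quoted theorem allows us to replace $P$ in (\ref{eq:torsion}) by a product of factors $1-\xi^l$. Let $\Pi$ be the product of all these factors over a finite generating set of $\cN(B)$. The last assertion follows from Proposition \ref{prop:direct}, since $\cH$ is the zero set of $\wh\Pi$.
\end{proof}

The ranks of $\cN(B)$ and $\cZ(B)$ add up to $m$. Outside the zero set of the Fourier transform of a product of two minors, the equations $\wh Q(k)\cdot a=0$ therefore cut out exactly the span of the vectors $\wh z(k)$. Thus Theorem \ref{th:planes} contains \cite[Corollary 2]{KK} for $V=E^*$. It also applies to diffuse scattering. For instance, by the rank computed in \cite{KK}, the $7\times7$ matrix of absolutely continuous intensities of any random square-triangle tiling has rank at most two, Lebesgue almost everywhere.

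\section{Completeness of the constraints}\label{sec:complete}

A given complex $B$ may ignore local rules of longer range that the tilings happen to obey. These are taken into account by collaring \cite{AP,Sadun}. Let $\X$ be a closed invariant set of $B$-tilings and let $r>0$. Add to the label of each tile of each $f\in\X$ the configuration of atoms within distance $r$ of its closure. By FLC there are finitely many such labeled tiles up to translation, and the label of a tile determines those of its faces. We obtain a decorated FBS-complex $B^r$, and every $f\in\X$ becomes a $B^r$-tiling with the same atoms.

Recall that a Meyer set is a relatively dense set whose difference set is uniformly discrete. We say that $\X$ has the \emph{Meyer property} if a single Meyer set contains all differences of atoms of all $f\in\X$. This holds for every closed invariant subset of the hull of a tiling whose atoms form a Meyer set.

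\begin{theorem}\label{th:complete}
Suppose that the support $\X$ of $\mu$ has the Meyer property. Then the following holds for all sufficiently large $r$. Every $C^\infty$ constraint $h$ on an open set $U\subset E^*$ satisfies
\begin{equation}\label{eq:complete}
h(k)\cdot\wh z(k)=0\qquad\text{for all }k\in U\text{ and }z\in\cZ(B^r).
\end{equation}
Conversely, there is a non-zero $P\in R$ such that any $C^\infty$ solution of (\ref{eq:complete}) is a constraint on $U\cap\{\wh P\neq0\}$. On this set it is a combination, with smooth coefficients, of vectors $\wh Q$ with $Q\in\cN(B^r)$.
\end{theorem}

In particular, for a Meyer set with pure point diffraction, \cite[Corollary 2]{KK} applied to $B^r$ is optimal on every open set. Any smooth vector bundle containing the amplitudes of the Bragg peaks contains all the vectors $\wh z(k)$.

\begin{corollary}\label{cor:dichotomy}
In the setting of Theorem \ref{th:complete}, let $\Pi$ and $\cH$ be given by Theorem \ref{th:planes} for $B^r$. For any weights $w\in\C^m$ the following alternative holds.
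\begin{itemize}
\item If $w\cdot z\ne0$ for some $z\in\cZ(B^r)$, then the support of $\eta$ is all of $E^*$.
\item Otherwise $\Pi\varrho_f=0$ for all $f\in\X$, and the support of $\eta$ lies in $\cH$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\eta(U)=0$ for a non-empty open set $U$, then the constant vector $w$ is a constraint on $U$. By (\ref{eq:complete}) and analyticity, $w\cdot z=0$ for all $z\in\cZ(B^r)$.

Suppose now that $w\cdot z=0$ for all $z\in\cZ(B^r)$. Write $w=\sum\lambda_iQ_i$ with $Q_i\in\Z^m$ and rationally independent $\lambda_i\in\C$. Then each $Q_i$ lies in $\cN(B^r)$. Theorem \ref{th:planes} gives $\Pi\varrho_f=0$, whence $|\wh\Pi|^2\eta=0$.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $X$ be a stationary random field on $\Z^d$ with finitely many complex values. Its spectral measure vanishes on a non-empty open set if and only if there are non-zero $l_1,\dots,l_n\in\Z^d$ such that $\prod_i(1-\xi^{l_i})X=0$ almost surely.
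\end{corollary}

\begin{proof}
Triangulate the unit cubes periodically and label each simplex by the values of $X$ at its vertices. Put an atom at each vertex, with species and weight given by the value of $X$, and take $L=\Z^d$. A shift by a uniformly distributed vector of the unit cube produces an invariant measure $\mu$. Away from $\Z^d$, the measure $\eta$ is the periodic lift of the spectral measure, so a gap puts us in the second case of Corollary \ref{cor:dichotomy}. The converse is clear.
\end{proof}

The proof of Theorem \ref{th:complete} has a geometric and an arithmetic part, neither of which involves $\mu$. They meet in the module of \emph{relations} of $\X$ and its annihilator:
\begin{align*}
\cR&:=\{Q\in R^m:Q\cdot c_f=0\text{ for all }f\in\X\},\\
\cR^\perp&:=\{z\in R^m:Q\cdot z=0\text{ for all }Q\in\cR\}.
\end{align*}

\begin{proposition}\label{prop:collar}
For every $r$ one has $\cR^\perp\subset\K\cZ(B^r)$. For all large $r$ one also has $\cZ(B^r)\subset\cR^\perp$.
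\end{proposition}

\begin{proof}
Formula (\ref{eq:torsion}) for $B^r$ gives $\cN(B^r)\subset\K\cR$. Taking annihilators over $\K$ proves the first assertion.

Take $r$ so large that the open ball $O$ of radius $r/2$ about the origin contains the supports of a finite generating set of $\cR$. Let $Z=\sum n_\theta\theta$ be a finite $d$-cycle of tiles of $B^r$. By translation invariance, it suffices to show that $(Q\cdot DZ)(0)=0$ for each generator $Q$.

If the closure of a tile $\theta$ meets $O$, the label of $\theta$ determines the atoms in $O$. Denote their comb by $c_\theta$. It is the restriction to $O$ of some $c_f$ with $f\in\X$, and it equals $c_{\theta'}$ for every face $\theta'$ of $\theta$ meeting $O$. For $y\in O$ outside the hyperplanes spanned by the $(d-1)$-faces of the tiles of $Z$, put
$$
I(y):=\sum_{\theta\ni y}n_\theta c_\theta.
$$
When $y$ crosses just one of these hyperplanes, the jump of $I$ is a sum of terms $\pm(\partial Z)_{\theta'}c_{\theta'}$, over the $(d-1)$-tiles $\theta'$ containing the crossing point. It is zero, so $I$ is constant.

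For $x\in L\cap O$ and small $\varepsilon>0$, the tiles containing $x+\varepsilon\mathbf t$ are those that own $x$. Hence $I$ and $DZ$ have the same value at $x$. Thus $DZ$ agrees on $O$ with a combination of combs $c_f$, and $(Q\cdot DZ)(0)=0$.
\end{proof}

In the arithmetic part, the count of small singular values follows the idea of L\"uck's approximation theorem \cite{Luck}. Finding finitely supported solutions by comparing volume with boundary is also a known device, see \cite{Elek}.

\begin{proposition}\label{prop:core}
Let $\X$ have the Meyer property. If $\psi\in\cS(E)^m$ and $\psi\cdot c_f=0$ for all $f\in\X$, then $\psi\cdot z=0$ for all $z\in\cR^\perp$.
\end{proposition}

\begin{proof}
As recalled in Appendix A, after enlarging $L$ there is a homomorphism $x\mapsto x^*$ from $L$ to some $\R^e$, and a constant $b_0$, such that $|x^*-y^*|\le b_0$ for any two atoms of an anchored tiling of $\X$. Moreover, the strips $S_b:=\{x\in L:|x^*|\le b\}$ satisfy
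\begin{equation}\label{eq:count}
\alpha(n-\gamma)^d(2b-\gamma)^e\le\#(S_b\cap\Delta)\le\alpha(n+\gamma)^d(2b+\gamma)^e
\end{equation}
for every cube $\Delta\subset E$ of side $n$. Here $\alpha,\gamma>0$ are constants and $n,2b>\gamma$. All cubes are half-open, with edges parallel to fixed axes.

Let $\mathcal C$ be the set of combs $c_f$ of the anchored tilings of $\X$, and let $\mathcal C_b$ consist of those supported in $S_b$. Let $V_b(\Delta)\subset\ell^2(S_b\cap\Delta)^m$ be the complex span of their restrictions to $\Delta$.

Let $q$ be the rank of $\cR^\perp$. Number the species so that the first $q$ coordinate vectors span a complement of $\K\cR$ in $\K^m$. Then no non-zero relation involves only these species, and an element of $\cR^\perp$ is determined by its first $q$ components. Hence $\K\cR^\perp$ has a basis in $\cR^\perp$ whose $i$-th element has only the $i$-th of these components non-zero. If the Proposition fails, it fails for an element of this basis, say the first one, $z$. Fix a ball $U\subset E^*$ on which $\wh\psi\cdot\wh z$ has no zeros. Fix also $b$ such that $2b-2b_0>\gamma$ and
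\begin{equation}\label{eq:width}
q(2b-2b_0-\gamma)^e>(q-1)(2b+\gamma)^e.
\end{equation}

\emph{Step 1. For every large $n_0$ there is a non-zero $u\in R^m\cap\K z$ whose restriction to each cube $\Delta'$ of side $n_0$ belongs to $V_b(\Delta')$.}

Let $\Delta$ be a cube of side $n$ and let $F=S_{b-b_0}\cap\Delta$. The first $q$ components of the elements of $\mathcal C$, restricted to $F$, span $(\Q^F)^q$. Indeed, since $\mathcal C$ is $L$-invariant, a non-zero integer vector orthogonal to them would give a relation involving only the first $q$ species. An element of $\mathcal C$ that does not vanish on $F$ lies in $\mathcal C_b$. Therefore $\dim V_b(\Delta)\ge q\,\#F$.

Require of $u\in V_b(\Delta)$ that $u_2=\dots=u_q=0$, and that $u$ vanish within distance $n_0\sqrt d$ of the boundary of $\Delta$. These are at most $(q-1)\#(S_b\cap\Delta)+O(n^{d-1})$ linear conditions with rational coefficients. By (\ref{eq:count}) and (\ref{eq:width}), for large $n$ they have a non-zero integer solution $u$, which we extend by zero.

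A cube $\Delta'$ of side $n_0$ either lies in $\Delta$ or misses the support of $u$. In both cases $u|_{\Delta'}\in V_b(\Delta')$. If $n_0$ exceeds the diameters of the supports of a finite generating set of $\cR$, it follows that $u\in\cR^\perp$. Since $u_2=\dots=u_q=0$, we get $u\in\K z$.

\emph{Step 2. Choice of the scales.}

By Ingham's inequality (Appendix A), there are $\lambda,\kappa>0$ such that
\begin{equation}\label{eq:ingham}
\int_U|\wh a(k)|^2\dd k\ge\kappa\|a\|^2
\end{equation}
for every $a\in\C[L]$ with $\lambda$-separated support, where $\|\cdot\|$ is the $\ell^2$ norm. For a cube $\Delta$, write $t\Delta$ for the concentric cube scaled by $t$. The strip $S_b$ is relatively dense by (\ref{eq:count}). So there is $\varepsilon>0$ such that, for every cube $\Delta$ of large side $n$, the set $S_b\cap\frac14\Delta$ has a $\lambda$-separated subset $Y$ with $\#Y\ge5\varepsilon n^d$. Note that $\varepsilon$ depends only on $U$ and $b$.

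Let $\beta_j$ be the maximum of $2^{-jd}\dim V_{2b}(\Delta)$ over the cubes of side $2^j$. Subdivision of cubes shows that $\beta_j$ is non-increasing. Choose a large $n_0=2^{j_0}$ with $\beta_{j_0}\le\inf_j\beta_j+\varepsilon$, and fix the vector $u$ given by Step 1.

From now on $n=2^j$ tends to infinity, $\Delta$ is a cube of side $n$ realizing $\beta_j$, and $Y$ is as above. Put $V=V_{2b}(\Delta)$ and $V^+=\bigoplus_iV_{2b}(\Delta_i)$, where the cubes $\Delta_i$ of side $n_0$ partition $\Delta$. Then
\begin{equation}\label{eq:codim}
V\subset V^+,\qquad\dim V^+-\dim V\le\varepsilon n^d.
\end{equation}
For $a\in\C^Y\subset\C[L]$, the vector $au=\sum a_x\xi^xu$ is supported in $\Delta$ once $n$ is large. It belongs to $V^+$ by Step 1, because $\xi^x\mathcal C_b\subset\mathcal C_{2b}$ for $x\in S_b$.

\emph{Step 3. There is a subspace $V'\subset V$ of codimension at most $\varepsilon n^d$ on which, uniformly,}
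\begin{equation}\label{eq:small}
\|\psi\cdot v\|_{L^2(\frac12\Delta)}=o(1)\,\|v\|.
\end{equation}

Choose a basis $v_1,\dots,v_N$ of $V$ among the restrictions of elements of $\mathcal C_{2b}$. By (\ref{eq:count}), $N\le Cn^d$ and $\|v_i\|^2\le Cn^d$, with $C$ independent of $n$. The singular values of the matrix with columns $v_i$ are thus at most $Cn^d\le n^{d+1}$. Their product is at least $1$, because its square is the Gram determinant, a positive integer. So for any $\tau>0$, at most $(d+1)N/\tau$ of them are smaller than $n^{-\tau}$.

Take $\tau=(d+1)C/\varepsilon$, and let $V'$ be spanned by the left singular vectors of the remaining singular values. Each $v\in V'$ can be written as $\sum t_iv_i$ with $\|t\|\le n^\tau\|v\|$.

If $v_i=c|_\Delta$, the hypothesis gives $\psi\cdot v_i=-\psi\cdot(c|_{E\setminus\Delta})$. Since $\psi$ decreases rapidly, this is $O(n^{-A})$ on $\frac12\Delta$ for every $A$, uniformly in $i$. The left-hand side of (\ref{eq:small}) is therefore $O(n^{d+\tau-A})\|v\|$.

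\emph{Step 4. There are $\delta>0$ independent of $n$, and a subspace $W\subset\C^Y$ of dimension at least $\#Y/2$, on which}
\begin{equation}\label{eq:large}
\|\psi\cdot au\|_{L^2(E)}\ge\delta\|a\|.
\end{equation}

Let $g=\psi\cdot u\in\cS(E)$. Since $0\neq u\in\K z$, the function $\wh g$ is non-zero Lebesgue almost everywhere on $U$. Choose $\delta'>0$ such that $U':=\{k\in U:|\wh g(k)|<\delta'\}$ has volume at most $\kappa/4$. The quadratic form $\int_{U'}|\wh a|^2$ on $\C^Y$ has trace at most $\kappa\#Y/4$, so at least half of its eigenvalues are at most $\kappa/2$. Let $W$ be the span of the corresponding eigenvectors. On $W$, (\ref{eq:ingham}) gives $\int_{U\setminus U'}|\wh a|^2\ge\kappa\|a\|^2/2$. Plancherel's identity yields (\ref{eq:large}) with $\delta=\delta'\sqrt{\kappa/2}$.

\emph{Step 5. Conclusion.}

By (\ref{eq:codim}), $V'$ has codimension at most $2\varepsilon n^d$ in $V^+$, while $\dim W>2\varepsilon n^d$. Hence there is a non-zero $a\in W$ with $au\in V'$. As $u$ is fixed, $\|au\|=O(\|a\|)$. By (\ref{eq:small}), the $L^2$ norm of $\psi\cdot au$ on $\frac12\Delta$ is $o(\|a\|)$. Its norm outside $\frac12\Delta$ is also $o(\|a\|)$, since $\psi\cdot au=\sum_{x\in Y}a_xg(\cdot-x)$ with $Y\subset\frac14\Delta$ and $g\in\cS(E)$. This contradicts (\ref{eq:large}).
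\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Take $r$ large in the sense of Proposition \ref{prop:collar}. Let $h$ be a smooth constraint on $U$, let $\chi\in C_c^\infty(U)$, and define $\psi$ by $\wh\psi=\chi h$. By Proposition \ref{prop:direct}, $\psi\cdot c_f=0$ on $\X$. Propositions \ref{prop:core} and \ref{prop:collar} give $\chi h\cdot\wh z=0$ for all $z\in\cZ(B^r)$. As $\chi$ is arbitrary, this is (\ref{eq:complete}).

For the converse, Proposition \ref{prop:collar} provides $q$ independent elements $z_j\in\cZ(B^r)$ and $m-q$ independent elements $Q_i\in\cR\subset\cN(B^r)$. Let $P$ be the product of two non-zero maximal minors, one for each family. Where $\wh P(k)\ne0$, the vectors $\wh Q_i(k)$ form a basis of the annihilator of the vectors $\wh z_j(k)$. By Cramer's rule, a smooth solution of (\ref{eq:complete}) is there a smooth combination of the $\wh Q_i$. Each $\wh Q_i$ is a constraint by Proposition \ref{prop:direct}.
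\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Constraints that do not come from local rules}

Neither the Meyer property nor the infinite differentiability can be removed from Theorem \ref{th:complete}.

\begin{theorem}\label{th:counter}
In each of the following two settings there is a constraint $h$ on an interval for which (\ref{eq:complete}) fails for every $r$.
\begin{itemize}
\item[(i)] $\X$ is the hull of a primitive substitution tiling of the line with pure point diffraction and dense Bragg peaks, and $h$ is $C^\infty$.
\item[(ii)] $\X$ is the hull of a primitive substitution tiling whose atoms lie in a translate of $\Z$, and $h$ is $C^N$, where $N<\infty$ is prescribed.
\end{itemize}
\end{theorem}

The Meyer property is destroyed in (i) by an asymptotically negligible change of the tile lengths, as in \cite{CS,KeS}. The matrices $J_j$ below are Fourier matrices of the substitution, cf.\ \cite{ST}.

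\begin{proof}
Consider the primitive substitution
$$
\sigma:\quad1\mapsto115,\quad2\mapsto g35,\quad3\mapsto125,\quad4\mapsto215,\quad5\mapsto4
$$
with tile lengths $(\ell_1,\dots,\ell_5)=(1,1+\vartheta,2,2,1)$. In case (i) take $g=2$ and $\vartheta=(1-\sqrt5)/2$. In case (ii) take $g=1$ and $\vartheta=1$. A tile of type $p$ carries an atom of species $p$ at distance $1/4$ from its left end. This common offset plays no role, and we drop it. The spectral properties stated in (i) are checked in Appendix B.

The lengths $\ell_p^{(j)}$ of the supertiles $\sigma^j(p)$ tend to infinity and are at most $2\cdot3^j$. By induction,
\begin{equation}\label{eq:lengths}
\ell_2^{(j)}-\ell_1^{(j)}=\vartheta^{j+1},\qquad\ell_3^{(j)}-\ell_1^{(j)}=\vartheta^j.
\end{equation}
Let $c_p^{(j)}\in R^5$ be the comb of $\sigma^j(p)$ laid out from the origin. Let $x_j,y_j,u_j$ denote the monomials $\xi^l$ for $l=\ell_1^{(j)},\ell_2^{(j)},\ell_3^{(j)}$, as well as their Fourier transforms. For any $h$, the vectors $v^{(j)}:=(h\cdot\wh c_p^{(j)})_p$ satisfy $v^{(0)}=h$ and $v^{(j+1)}=J_jv^{(j)}$. Omitting the index $j$, the map $v'=Jv$ reads
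\begin{align*}
v_1'&=(1+x)v_1+x^2v_5,&v_2'&=v_g+\phi(v_3+uv_5),&v_5'&=v_4,\\
v_3'&=v_1+xv_2+xyv_5,&v_4'&=v_2+yv_1+xyv_5,
\end{align*}
where $\phi=x$ if $g=1$ and $\phi=y$ if $g=2$. Put $t=v_1+(x-1)v_5$. Then
$$
\nu(v'):=(1-x^{-1})v_1'+x^{-1}v_3'-v_4'=(x-y)t,
$$
and $v$ is recovered from $t$ and $v'$ by
\begin{gather*}
v_1=x^2t+(1-x)v_1',\qquad v_5=v_1'-(1+x)t,\qquad v_4=v_5',\\
v_2=v_4'-yv_1-xyv_5,\qquad v_3=\phi^{-1}(v_2'-v_g)-uv_5.
\end{gather*}
Hence $J$ is invertible over $\K$, and
\begin{equation}\label{eq:inverse}
(x-y)J^{-1}=\kappa\nu+(x-y)T,\qquad\kappa:=(x^2,\;xy,\;u+xu-x,\;0,\;-1-x)^T,
\end{equation}
where the entries of the matrix $T$ are Laurent polynomials in $x,y,u$. We also have
\begin{equation}\label{eq:transversal}
\nu_j(\kappa_{j+1})=x_{j+1}^2+x_j^{-1}(1+x_{j+1})(u_{j+1}-x_{j+1}).
\end{equation}

\emph{The relations.} The vector $\mathfrak k:=(1-\xi^{\ell_p})_p$ satisfies $\mathfrak k\cdot c_p^{(j)}=1-\xi^{\ell_p^{(j)}}$ by telescoping. We claim that every relation $Q$ is a multiple of $\mathfrak k$.

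Let $Q$ be supported in $[-s,s]$, and take $j$ such that all $\ell_p^{(j)}>2s$. If two supertiles of level $j$ of a tiling $f$ meet at the origin, then
$$
G:=Q\cdot(c_f|_{(-\infty,0)})=-Q\cdot(c_f|_{[0,\infty)})
$$
is supported in $[-s,s]$. By the first expression, $G$ depends only on the type of the left supertile. By the second, it depends only on the type of the right one. The words $11$, $15$, $25$, $35$, $41$ and $51$ all occur, so $G$ is the same at every junction.

It follows that $Q\cdot c_p^{(j)}=(\xi^{\ell_p^{(j)}}-1)G$ for all $p$, that is, $J_{j-1}\cdots J_0(Q+G\mathfrak k)=0$. Therefore $Q=-G\mathfrak k$. By Proposition \ref{prop:collar}, for any $r$, a continuous solution of (\ref{eq:complete}) must be proportional to $\wh{\mathfrak k}$ wherever $\wh{\mathfrak k}\neq0$.

\emph{Construction of $h$.} Let $I=[-K,K]$, where $K\le1/4$ is small, and let $\Omega_n$ be the complex $K3^{-n}$-neighborhood of $I$. On $\Omega_{j+1}$, the functions $x^{\pm1},y^{\pm1},u^{\pm1}$ of levels $j$ and $j+1$ are bounded by an absolute constant. By (\ref{eq:lengths}), the differences $x-y$ and $x-u$ at these levels are $O(K|\vartheta|^j)$ there. In view of (\ref{eq:transversal}), there is an absolute constant $\rho\in(0,1/2)$ such that, for small $K$, $|\nu_j(\kappa_{j+1}+\omega)|\ge\rho$ on $\Omega_{j+1}$ whenever $\|\omega\|\le\rho$. For such $\omega\in\C^5$ put
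$$
\lambda_j(\omega):=\frac{x_j-y_j}{\nu_j(\kappa_{j+1}+\omega)},\qquad
\Phi_j(\omega):=\lambda_j(\omega)\,T_j(\kappa_{j+1}+\omega).
$$
Then $|\lambda_j|$, $\|\Phi_j\|$ and the Lipschitz constant of $\Phi_j$ are at most $\varepsilon_j:=CK|\vartheta|^j$, with an absolute constant $C$. We take $K$ so small that $\varepsilon_0\le\rho$.

The functions $\omega_{j,n}:=\Phi_j\circ\dots\circ\Phi_{n-1}(0)$ are holomorphic on $\Omega_n$, and
$$
\|\omega_{j,n+1}-\omega_{j,n}\|\le\varepsilon_j\cdots\varepsilon_n\qquad\text{on }\Omega_{n+1}.
$$
They converge on $I$ to functions $\omega_j$ with $\omega_j=\Phi_j(\omega_{j+1})$. By Cauchy's estimate, the $N$-th derivative of $\omega_{0,n+1}-\omega_{0,n}$ on $I$ is at most $N!\,(3^{n+1}/K)^N\varepsilon_0\cdots\varepsilon_n$. In case (i) this is summable in $n$ for every $N$. In case (ii) it is summable for a given $N\ge2$ once $CK<3^{-N}$.

Thus $h:=\kappa_0+\omega_0$ has the required smoothness. It has no zeros, since the first component of $\kappa_0$ has modulus $1$ on $I$. Formula (\ref{eq:inverse}) gives $J_j(\kappa_j+\omega_j)=\lambda_j(\omega_{j+1})(\kappa_{j+1}+\omega_{j+1})$, whence
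\begin{equation}\label{eq:decay}
\sup_I\|v^{(j)}\|=O(\varepsilon_0\cdots\varepsilon_{j-1})=o(|\vartheta|^j).
\end{equation}

\emph{The function $h$ is a constraint.} Let $\wh\psi=\chi h$ with $\chi\in C_c^\infty((-K,K))$, so that $\psi(y)=O((1+|y|)^{-2})$. By (\ref{eq:decay}), $\psi\cdot c_p^{(j)}$ tends to zero uniformly as $j\to\infty$. Decompose $f\in\X$ into supertiles of level $j$. The supertile containing a given point $y$ and its two neighbors contribute $o(1)$ to $(\psi\cdot c_f)(y)$. So do all the others together, by the decay of $\psi$. Hence $\psi\cdot c_f=0$. Formula (\ref{eq:zeta}) extends to such $\psi$ by mollifying $\wh\psi$, and shows that $h$ is a constraint on $(-K,K)$.

\emph{It violates (\ref{eq:complete}).} Suppose that $h(k)=\lambda\wh{\mathfrak k}(k)$ at some $k\in I\setminus\{0\}$. Then $\lambda\neq0$, and by (\ref{eq:lengths})
$$
|v_1^{(j)}-v_2^{(j)}|=|\lambda|\,|x_j-y_j|\ge4|\lambda|\,|k|\,|\vartheta|^{j+1},
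$$
which contradicts (\ref{eq:decay}).
\end{proof}

\subsection{A Bragg peak outside the span of the cycles}

Theorem \ref{th:planes} is stated in terms of equations for a reason: the assertion that $\cA(k)$ lies in the \emph{span} of the vectors $\wh z(k)$ can fail outside $\cH$. Take $L=\Z^2$ with generators $\xi_1,\xi_2$, and
$$
F=5-6\xi_1+5\xi_1^2,\qquad G=13-10\xi_2+13\xi_2^2.
$$
The numbers $\alpha=(2+\ii)/(2-\ii)$ and $\beta=(3+2\ii)/(3-2\ii)$ are roots of $F$ and $G$ respectively. They are multiplicatively independent by unique factorization in $\Z[\ii]$. Define $k_0$ by $\exp(2\pi\ii k_0\cdot n)=\alpha^{n_1}\beta^{n_2}$. Then $k_0\cdot l\notin\Z$ for all non-zero $l\in L$.

Let $\omega(n)$ be the integer part of $n_2\operatorname{Re}(\alpha^{n_1}\beta^{n_2})$, and put $X_1=F\omega$ and $X_2=G\omega$. Both functions are bounded and integer-valued. Since $\beta$ is a simple root,
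$$
X_2(n)=\operatorname{Re}(\gamma\alpha^{n_1}\beta^{n_2})+(G\theta)(n)
$$
with $\gamma\ne0$ and a bounded function $\theta$. Decorate $\Z^2$ by the values of $(X_1,X_2)$, as in Corollary \ref{cor:fields}, and let the weights $w$ be the values of $X_2$. Let $\X$ be the hull and let $\mu$ be any invariant measure on it.

The modulus of the mean of $X_2(n)\exp(-2\pi\ii k_0\cdot n)$ over large squares tends to $|\gamma|/2$, uniformly in the position of the square. Hence $\eta(\{k_0\})=|\gamma|^2/4$, and $w\cdot\cA(k_0)\ne0$. On the other hand, $GX_1=FX_2$ is a relation, and $F$ and $G$ are coprime. By Proposition \ref{prop:collar}, for large $r$ the polynomial $G$ divides $w\cdot z$ for every $z\in\cZ(B^r)$. Thus $w\cdot\wh z(k_0)=0$ for all these $z$.

\subsection{Tilings by a single tile}

Kalugin and Katz ask whether their constraints can exclude dense Bragg peaks for anything less trivial than periodic tilings. Corollary \ref{cor:dichotomy} shows that, for a Meyer set with pure point diffraction, they do so whenever the peaks are not dense. Here is an explicit family of examples.

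Let $T$ be a finite union of unit lattice cubes with connected interior. Triangulate the cubes periodically. Label the simplices of dimensions $d$ and $d-1$ interior to $T$ by their positions in $T$, and leave all others unlabeled. A finite $d$-cycle of the resulting complex has equal coefficients on adjacent simplices of a copy of $T$, so it has the form $\sum n_l(T+l)$. The compactly supported function $\sum n_l1_{T+l}$ then has no jumps and must vanish. Taking Fourier transforms gives $n_l=0$. Thus $\ker\partial=0$, and Theorem \ref{th:planes} confines the whole diffraction of every decoration to hyperplanes.

These tilings need not have any period. For the $2\times2\times2$ cube, choose three pairwise disjoint periodic families of columns, parallel to the three axes, and slide each column at random by $0$ or $1$.

The rules may even forbid all fully periodic tilings. Let $T\subset\Z^d$ be one of the aperiodic translational tiles of \cite{GT,OAI}, and put one atom at the origin of each copy of $T$. If $l\in\Z^d$ is non-zero, $(1-\xi^l)1_T$ is a relation. Hence $\cZ(B^r)=0$ for large $r$, by Proposition \ref{prop:collar}. That the spectrum of a translational tiling lies on hyperplanes is known \cite{Bha}; the point here is that the cycles detect it.

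\section{Conclusions and discussion}

We have shown that the decorated cycles of an FBS-complex govern the entire diffraction measure, outside finitely many families of parallel hyperplanes. For Meyer sets, the cycles of a sufficiently collared complex account for every smooth linear constraint on the partial amplitudes. In terms of structure analysis, an exact smooth relation between partial amplitudes on any open region of reciprocal space is then evidence of a rule of finite range. Without the Meyer property this inference is invalid, even for pure point diffraction.

Some questions remain. The radius $r$ in Theorem \ref{th:complete} comes from the Noetherian property of $R$, and we have no bound for it. Theorems \ref{th:planes} and \ref{th:complete} concern the whole of $E^*$, and say nothing new about the proper subspaces also considered in \cite{KK}. Finally, the constraint in Theorem \ref{th:counter} has non-constant coefficients, so the alternative of Corollary \ref{cor:dichotomy} might still hold for all FLC patterns. On the line, an FLC set with a spectral gap is periodic \cite{IK}. For $d\ge2$ we have neither a proof nor a counterexample.

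\section*{Appendix A}

We collect here the standard facts used in Proposition \ref{prop:core}. Let $\Xi$ be a Meyer set containing all differences of atoms. By \cite[Theorem 3.1]{Lag}, $\Xi$ generates a finitely generated group, and every homomorphism from this group to a finite-dimensional real vector space differs from a linear map by a bounded amount on $\Xi$.

Enlarge $L$ so that it contains $\Xi$, and let $\pi:L\otimes\R\to E$ be the natural map. There is a linear map $A:E\to L\otimes\R$ such that $x^*:=x\otimes1-Ax$ is bounded on $\Xi$. The linear map $\mathrm{id}-\pi A$ is bounded on the relatively dense set $\Xi$, so it is zero. Hence $x^*\in\ker\pi\cong\R^e$, and $x\mapsto(x,x^*)$ embeds $L$ as a lattice in $E\times\R^e$. We use the maximum norm on $\R^e$. Then $S_b\cap\Delta$ is the set of lattice points in a box, and comparison of volumes with a bounded fundamental domain gives (\ref{eq:count}).

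To prove (\ref{eq:ingham}), choose a non-zero $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. Then
$$
\int_U|\wh a|^2\ge\sum_{x,y}a_x\overline{a_y}\,\wh\chi(x-y)\ge\Big(\wh\chi(0)-\max_x\sum_{y\ne x}|\wh\chi(x-y)|\Big)\|a\|^2,
$$
where $x$ and $y$ run over the support of $a$. The last sum tends to zero as the separation $\lambda$ grows.

\section*{Appendix B}

We check the spectral properties claimed in Theorem \ref{th:counter}(i). The linear map $\ell^{(j)}\mapsto\ell^{(j+1)}$ preserves the plane $\ell_1=\dots=\ell_4$ and has eigenvalues $1\pm\sqrt2$ on it. Modulo this plane, our length vector is an eigenvector with eigenvalue $\vartheta$. It therefore differs from a positive Perron eigenvector by an element of the contracting subspace. Such a change of lengths gives a topologically conjugate tiling flow \cite{CS}, so we may compute the dynamical spectrum with the Perron lengths.

Merging the letters $1,\dots,4$ then maps the hull onto that of the silver mean substitution $\mathsf a\mapsto\mathsf{aab}$, $\mathsf b\mapsto\mathsf a$. The latter has pure point dynamical spectrum, and its tilings decompose uniquely into supertiles \cite{BG}. The words $\sigma^j(1),\dots,\sigma^j(4)$ agree outside a set of at most $2^j$ positions. This follows by induction, because each consists of two such words of level $j-1$ followed by $\sigma^{j-1}(5)$. Their length grows like $(1+\sqrt2)^j$. Hence the silver mean tiling almost surely determines the type of the tile at the origin, and the merging map is an isomorphism of measure-preserving flows. The dynamical spectrum, and with it the diffraction, is pure point.

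Suppose that some interval contains no Bragg peak. By Proposition \ref{prop:direct}, $\wh{c_f}$ vanishes on it for every $f\in\X$. The words $11$ and $12$ occur, and $\sigma(1)$ and $\sigma(2)$ begin with $1$ and $2$ respectively. Limits of $\sigma^j(11)$ and $\sigma^j(12)$, with the junction at the origin, therefore give two distinct tilings that agree on the negative half-line. The difference of their combs is supported on a half-line, so its Fourier transform is the boundary value of a non-zero holomorphic function in a half-plane. It cannot vanish on an interval, and so the Bragg peaks are dense.

\end{document}
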